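\documentclass[12pt,reqno]{article}
\usepackage[utf8]{inputenc}
\usepackage[T1]{fontenc}
\usepackage{amsmath,amsthm,amssymb,mathrsfs,times,enumitem}
\usepackage[margin=24mm]{geometry}
\usepackage[hidelinks]{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{definition}
\newtheorem{hypothesis}[theorem]{Hypothesis}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}
\setlist[enumerate]{label={\normalfont(\roman*)},leftmargin=10mm}

\newcommand{\Ac}{\mathcal{A}}
\newcommand{\Bc}{\mathcal{B}}
\newcommand{\Cc}{\mathcal{C}}
\newcommand{\Dc}{\mathcal{D}}
\newcommand{\Ec}{\mathcal{E}}
\newcommand{\Fc}{\mathcal{F}}
\newcommand{\Hc}{\mathcal{H}}
\newcommand{\Jc}{\mathcal{J}}
\newcommand{\Sc}{\mathcal{S}}
\newcommand{\Wc}{\mathcal{W}}
\newcommand{\Sbb}{\mathbb{S}}
\newcommand{\Zbb}{\mathbb{Z}}
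\newcommand{\Rbb}{\mathbb{R}}
\newcommand{\Cbb}{\mathbb{C}}
\newcommand{\la}{\lambda}
\newcommand{\tZ}{\widetilde{Z}}
\newcommand{\tX}{\widetilde{X}}
\newcommand{\hZ}{\widehat{Z}}
\newcommand{\hX}{\widehat{X}}
\newcommand{\tz}{\tilde{z}}
\newcommand{\Tmax}{T_{\mathrm{max}}}
\newcommand{\Tmin}{T_{\mathrm{min}}}
\newcommand{\ltp}{\ell^2_\Psi}
\newcommand{\ip}[2]{\langle #1,#2\rangle}
\newcommand{\col}[2]{\left(\begin{smallmatrix}#1\\ #2\end{smallmatrix}\right)}
\newcommand{\Sla}[1]{\textup{(S$_{#1}$)}}
\newcommand{\Slaf}[2]{\textup{(S$_{#1}^{#2}$)}}
\DeclareMathOperator{\dom}{dom}
\DeclareMathOperator{\rank}{rank}
\DeclareMathOperator{\re}{Re}

\title{The Friedrichs extension of discrete symplectic systems\\ by orthogonal projection}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
A short proof is given of Zem\'anek's theorem, which describes the Friedrichs extension of the minimal linear
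relation of a disconjugate discrete symplectic system in terms of recessive solutions. The proof rests on an
explicit formula for the orthogonal projection, in the energy inner product, onto the sequences supported in a
finite interval. It covers all deficiency indices and needs neither the Glazman--Krein--Naimark theory nor a
patching lemma. It also yields a boundary condition of Rellich's type, which is valid without controllability.
\end{abstract}

{\small
\noindent 2020 \emph{Mathematics Subject Classification:} Primary 47A06; Secondary 47B25, 47B39, 39A06.

\noindent\emph{Key words and phrases:} Discrete symplectic system; Friedrichs extension; recessive solution;
orthogonal projection.\par}

\section{Introduction}\label{S:intro}

The Friedrichs extension is defined by completing a quadratic form, and it is a classical problem to translate
this definition into boundary conditions. We consider the problem for the time-reversed discrete symplectic
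system
\begin{equation*}\tag{S$_\la^g$}
 z_k=\Sbb_k(\la)\,z_{k+1}-\Jc\Psi_k\,g_k,\qquad \Sbb_k(\la):=(I-\la\Jc\Psi_k)\,\Sc_k,\qquad k\in[0,\infty)_\Zbb,
\end{equation*}
whose coefficients are complex $2n\times2n$ matrices with $n\times n$ blocks such that
\begin{equation}\label{E:coeff}
\begin{gathered}
 \Jc=\begin{pmatrix}0&I\\-I&0\end{pmatrix},\qquad
 \Sc_k=\begin{pmatrix}\Ac_k&\Bc_k\\ \Cc_k&\Dc_k\end{pmatrix},\qquad
 \Psi_k=\begin{pmatrix}\Wc_k&0\\0&0\end{pmatrix},\\
 \Sc_k^*\Jc\Sc_k=\Jc,\qquad \Wc_k=\Wc_k^*>0.
\end{gathered}
\end{equation}
The homogeneous system, with $g=0$, is denoted by \Sla{\la}. The \emph{maximal linear relation} $\Tmax$ consists
of the pairs $\{z,f\}$ of sequences, square summable with the weight $\Psi$, for which $z$ solves \Slaf{0}{f}.
The pairs with $z_0=0$ and $z_k=0$ for all large $k$ form the \emph{pre-minimal relation} $T_0$, whose closure
is the \emph{minimal relation} $\Tmin$. Zem\'anek \cite[Theorem~3.4]{Z25} proved that, for a disconjugate and
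eventually controllable system, the Friedrichs extension $T_F$ of $\Tmin$ is cut out of $\Tmax$ by the Dirichlet
condition at $0$ and by $d-n$ conditions at infinity. Here $d$ is the deficiency index, and the conditions at
infinity are formed with columns of a recessive solution. Our aim is a simpler proof of this result, which is
Theorem~\ref{T:main} below.

For second order Sturm--Liouville operators, the link between the Friedrichs extension and principal solutions
goes back to Rellich \cite{R51}, see also Kalf \cite{K78} and Niessen and Zettl \cite{NZ92}. Marletta and Zettl
\cite{MZ00} treated operators of higher order, and \v Simon Hilscher and Zem\'anek \cite{SHZ10} treated linear
Hamiltonian differential systems. Discrete versions were obtained for second order difference operators in
\cite{BE94,BC05}, for banded matrices by Do\v sl\'y and Hasil \cite{DH09}, and for Hamiltonian difference
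systems by Ren and Xu \cite{RX23}.

The only earlier proof of Theorem~\ref{T:main} known to us is the one in \cite{Z25}, which has two main parts.
In the first, a dominant solution is built by reduction of order and used to approximate the recessive solution.
The approximations are modified near $0$ by a patching lemma and shown to satisfy Freudenthal's Cauchy
criterion. In the second, the proposed boundary conditions are shown to be self-adjoint by fitting them into the
Glazman--Krein--Naimark description of all self-adjoint extensions from \cite{ZC16}. The argument in \cite{RX23}
also passes through the Glazman--Krein--Naimark theory.

We go in the opposite direction and start from an arbitrary $z\in\dom T_F$. Its best approximation in energy by
sequences supported in $[0,m]_\Zbb$ can be written down at once: subtract the solution which matches the
Dirichlet data of $z$ at $0$ and $m$, and cut off. These approximations converge by the very definition of
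$T_F$, which forces $z$ to be small at infinity (Lemma~\ref{L:small}). Hence the resolvent of $T_F$ turns a
finitely supported right-hand side into a recessive solution (Lemma~\ref{L:recessive}). The theorem then follows
by linear algebra, and self-adjointness of the boundary conditions never has to be checked.

The ideas we combine are classical. The projections are those of the Ritz--Galerkin method. Finite sections are
used for the Friedrichs extension of a Jacobi matrix by Simon \cite{S98}, and finite Dirichlet problems underlie
Reid's construction of recessive solutions, see \cite[Chapter~3]{AP96}. Cutting a solution off at a zero of its
upper half, at the cost of changing one value of the right-hand side, appears in \cite[Lemma~3.2]{Z25}.
Principal solutions of differential equations are related to square integrable ones in \cite{CGN16,SHZ18}.
Finally, splitting an element of $\Tmax$ into an element of $T_F$ and a solution is the starting point of the
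Birman--Krein--Vishik theory, see \cite{AS80}.

Section~\ref{S:prelim} contains the definitions and the standard results we quote, all of which are also used
in \cite{Z25}. The proof is in Section~\ref{S:main}. It uses no result of \cite{Z25}.

\section{Preliminaries}\label{S:prelim}

We write $[a,b]_\Zbb:=[a,b]\cap\Zbb$, and we split vectors and matrices with $2n$ rows into upper and lower
halves as $z=\col{x}{u}$ and $Z=\col{X}{U}$. With $g'_k$ denoting the upper half of $g_k$, system \Slaf{\la}{g}
reads
\begin{align}
 x_k&=\Ac_k\,x_{k+1}+\Bc_k\,u_{k+1},\label{E:first}\\
 u_k&=\Cc_k\,x_{k+1}+\Dc_k\,u_{k+1}+\Wc_k\,(\la x_k+g'_k).\label{E:second}
\end{align}
We need only real $\la$. Then $\Sbb_k^*(\la)\Jc\Sbb_k(\la)=\Jc$, so initial value problems are uniquely solvable
in both directions. If $z$ solves \Slaf{\la}{g} and $w$ solves \Slaf{\la}{h}, then
$z_{k+1}^*\Jc w_{k+1}=(z_k+\Jc\Psi_kg_k)^*\Jc(w_k+\Jc\Psi_kh_k)$. Expanding and summing gives the Lagrange
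identity (cf.~\cite[Theorem~2.5]{CZ15})
\begin{equation}\label{E:Lagrange}
 z_k^*\Jc w_k=z_0^*\Jc w_0+\sum_{j=0}^{k-1}\big(g_j^*\Psi_jw_j-z_j^*\Psi_jh_j\big).
\end{equation}
In particular, $z_k^*\Jc w_k$ is constant for two solutions of \Sla{\la}, and then we omit the index.

Put $\ip{z}{w}:=\sum_{k\geq0}z_k^*\Psi_kw_k$ and $\|z\|^2:=\ip{z}{z}$, and let $\ltp$ be the space of sequences
with $\|z\|<\infty$. It becomes a Hilbert space once sequences with the same upper half are identified. The
relations $T_0$, $\Tmin$, and $\Tmax$ act in this Hilbert space, and by \cite[Theorem~5.10]{CZ15}
\begin{equation}\label{E:adjoint}
 T_0^*=\Tmin^*=\Tmax.
\end{equation}

For a linear relation $T$ we put $T-\la:=\{\{z,f-\la z\}\mid\{z,f\}\in T\}$, and $T\geq\nu$ means that
$\ip{f}{z}\geq\nu\|z\|^2$ for all $\{z,f\}\in T$. The following basic facts can be found in
\cite[Section~5.3 and Proposition~1.4.6]{BHS20}. The density in (ii) is built into the definition of $T_F$,
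whose form is the closure of the form of $T$.

\begin{theorem}\label{T:abstract}
 Let $T\geq\nu$ be a linear relation in a Hilbert space. Then $T$ and its closure have the same Friedrichs
 extension $T_F$. It is self-adjoint, $T\subseteq T_F\subseteq T^*$, and for every $\la<\nu$ the following hold.
 \begin{enumerate}
  \item For every $g$ there is $z$ with $\{z,g\}\in T_F-\la$.
  \item The formula $\Ec(z,w):=\ip{g}{w}$, where $\{z,g\}\in T_F-\la$, defines an inner product on $\dom T_F$
        with $\Ec(z):=\Ec(z,z)\geq(\nu-\la)\|z\|^2$, and $\dom T$ is dense in $\dom T_F$ with respect to $\Ec$.
  \item Both deficiency indices of $T$ are equal to $\dim\ker(T^*-\la)$.
 \end{enumerate}
\end{theorem}

The notions from oscillation theory are the same as in \cite{Z25}.

\begin{definition}\label{D:recessive}
 A \emph{conjoined basis} of \Sla{\la} is a $2n\times n$ solution $Z$ of rank $n$ with $Z^*\Jc Z=0$. A conjoined
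 basis $\tZ$ is a \emph{recessive solution} if
 \begin{enumerate}
  \item $\tX_k$ is invertible and $-\tX_k^{-1}\Bc_k\tX_{k+1}^{*-1}\geq0$ for all large $k$, and
  \item for every conjoined basis $\hZ$ with $\hZ^*\Jc\tZ=I$, the matrix $\hX_k$ is invertible for all large $k$
        and $\hX_k^{-1}\tX_k\to0$ as $k\to\infty$.
 \end{enumerate}
\end{definition}

Every conjoined basis $\tZ$ has a conjoined basis $\hZ$ with $\hZ^*\Jc\tZ=I$, for instance the one given by
$\hZ_0=\Jc\tZ_0(\tZ_0^*\tZ_0)^{-1}$, and then $(\tZ,\hZ)$ is a fundamental matrix. Moreover, the kernel of
$\tZ_0^*\Jc$ has dimension $n$ and contains the columns of $\tZ_0$. Hence a solution $y$ of \Sla{\la} satisfies
\begin{equation}\label{E:Lagrangian}
 \tZ^*\Jc y=0\quad\text{if and only if}\quad y=\tZ c\ \text{ for some } c\in\Cbb^n.
\end{equation}

System \Sla{\nu} is \emph{disconjugate on $[0,\infty)_\Zbb$} if, for every $N\geq0$, its solution with
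$Z_{N+1}=\col{0}{-I}$ satisfies $\ker X_k\subseteq\ker X_{k+1}$ and $-X_{k+1}X_k^\dagger\Bc_k\geq0$ for
$k\in[0,N]_\Zbb$, where $\dagger$ is the Moore--Penrose inverse. It is \emph{eventually controllable} if there
is $N$ such that no nontrivial solution has $x\equiv0$ on a nontrivial finite subinterval of $[N,\infty)_\Zbb$.

\begin{hypothesis}\label{H:main}
 The coefficients satisfy \eqref{E:coeff}, and $\nu\in\Rbb$ is such that \Sla{\nu} is disconjugate on
 $[0,\infty)_\Zbb$. In addition, the strong Atkinson condition holds: there are integers $0\leq a\leq b$ such
 that $\sum_{k=a}^bz_k^*\Psi_kz_k>0$ for every nontrivial solution $z$ of the homogeneous system.
\end{hypothesis}

The Atkinson condition says that no nontrivial solution has $x\equiv0$ on $[a,b]_\Zbb$. Like controllability, it
does not depend on $\la$, because $\la$ enters \eqref{E:second} only through $\la x_k$. It implies that in each
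pair $\{z,g\}\in\Tmax-\la$ exactly one representative of $z$ solves \Slaf{\la}{g}, and we always use this one.

Disconjugacy is needed only through one implication of the Reid roundabout theorem of Bohner and Do\v sl\'y
\cite{BD97}. For the time-reversed form see \cite[Theorem~3.1]{SHZ12} and \cite[Theorem~2.41]{DESH19}. (Complex
coefficients reduce to real ones by separating real and imaginary parts.)

\begin{theorem}\label{T:Reid}
 Let \Sla{\nu} be disconjugate on $[0,\infty)_\Zbb$, and let $\Cc_k(\nu)$ and $\Dc_k(\nu)$ be the lower blocks
 of $\Sbb_k(\nu)$. If $z$ is defined on $[0,N+1]_\Zbb$, satisfies \eqref{E:first} on $[0,N]_\Zbb$, and has
 $x_0=0=x_{N+1}$ and $x\not\equiv0$, then
 \begin{equation*}
  \Fc(z):=-\sum_{k=0}^N\Big\{x_{k+1}^*\Cc_k^*(\nu)\Ac_kx_{k+1}+2\re\big(x_{k+1}^*\Cc_k^*(\nu)\Bc_ku_{k+1}\big)
           +u_{k+1}^*\Dc_k^*(\nu)\Bc_ku_{k+1}\Big\}>0.
 \end{equation*}
\end{theorem}

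For $\{z,g\}\in T_0-\nu$, the symplectic identity $\Dc_k^*(\nu)\Ac_k-\Bc_k^*\Cc_k(\nu)=I$ turns the expression
in braces into $u_k^*x_k-u_{k+1}^*x_{k+1}-g_k^*\Psi_kz_k$. Thus $\ip{g}{z}=\Fc(z)$ for large $N$, and so
$T_0\geq\nu$. Under Hypothesis~\ref{H:main}, Theorem~\ref{T:abstract} therefore applies to $T=T_0$. In view of
\eqref{E:adjoint}, we have $T_F\subseteq\Tmax$, and for $\la<\nu$ the solutions of \Sla{\la} in $\ltp$ form a
space whose dimension is the deficiency index $d$ of $\Tmin$.

\section{Main result}\label{S:main}

The theorem follows from two lemmas. The first shows that the elements of $\dom T_F$ are small at infinity, and
the second finds the recessive solution among them. Throughout this section Hypothesis~\ref{H:main} holds,
$\la<\nu$ is fixed, and $Z=\col{X}{U}$ is the solution of \Sla{\la} with $Z_0=\col{0}{I}$. By the Atkinson
condition,
\begin{equation*}
 \Phi:=\sum_{k=0}^bZ_k^*\Psi_kZ_k>0.
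\end{equation*}

\begin{lemma}\label{L:small}
 The matrix $X_m$ is invertible for all $m>b$, and every $z\in\dom T_F$ satisfies
 \begin{equation*}
  x_0=0\qquad\text{and}\qquad\lim_{m\to\infty}X_m^{-1}x_m=0.
 \end{equation*}
\end{lemma}

\begin{proof}
 For $m>b$ let $\Hc_m$ consist of the elements of $\dom T_0$ whose upper half vanishes for all $k\geq m$. These
 spaces increase, and their union is $\dom T_0$.

 Suppose that $w$ solves \Slaf{\la}{g} and that its upper half vanishes at $0$ and at $m$. Let $w^{[m]}$ be
 equal to $w$ on $[1,m]_\Zbb$ and to zero elsewhere. Then $w^{[m]}$ still satisfies \eqref{E:first} for every
 $k$. Since $\Wc_k$ is invertible, it also satisfies \eqref{E:second}, with $g$ replaced by a finitely supported
 sequence which agrees with $g$ for $0<k<m$. The upper half of any $v\in\Hc_m$ vanishes at all other $k$, so
 \begin{equation}\label{E:cut}
  w^{[m]}\in\Hc_m\qquad\text{and}\qquad\Ec(w^{[m]},v)=\ip{g}{v}\quad\text{for all }v\in\Hc_m.
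 \end{equation}
 If $X_m\beta=0$, we may take $w=Z\beta$ and $g=0$. This gives $0=\Ec(w^{[m]})\geq(\nu-\la)\,\beta^*\Phi\beta$,
 whence $\beta=0$. Thus $X_m$ is invertible.

 Now let $\{z,g\}\in T_F-\la$. Then $x_0=0$, because $z$ is a limit in norm of elements of $\dom T_0$ and
 $\Wc_0>0$. Put
 \begin{equation*}
  \beta_m:=X_m^{-1}x_m\qquad\text{and}\qquad P_mz:=(z-Z\beta_m)^{[m]}.
 \end{equation*}
 By \eqref{E:cut} we have $\Ec(P_mz,v)=\ip{g}{v}=\Ec(z,v)$ for all $v\in\Hc_m$. In other words, $P_mz$ is the
 $\Ec$-orthogonal projection of $z$ onto $\Hc_m$. Hence $\Ec(z-P_mz)$ decreases to zero, by the density in
 Theorem~\ref{T:abstract}(ii). On $[0,m]_\Zbb$ the upper half of $z-P_mz$ is $X\beta_m$, and therefore
 \begin{equation*}
  (\nu-\la)\,\beta_m^*\Phi\beta_m\leq(\nu-\la)\,\|z-P_mz\|^2\leq\Ec(z-P_mz)\to0.
 \end{equation*}
 Since $\Phi>0$, we get $\beta_m\to0$.
\end{proof}

The condition at $0$, the symmetry of $T_F$, and the Lagrange identity \eqref{E:Lagrange} give
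\begin{equation}\label{E:symmetry}
 \lim_{k\to\infty}z_k^*\Jc w_k=0\qquad\text{whenever }\{z,g\},\{w,h\}\in T_F-\la.
\end{equation}
We now apply the resolvent to an initial piece of $Z$. Let $G_k:=Z_k\Phi^{-1}$ for $k\leq b$ and $G_k:=0$ for
$k>b$. By Theorem~\ref{T:abstract}(i) there is a $2n\times n$ sequence $Y$, with upper half $V$, such that
$\{Yc,Gc\}\in T_F-\la$ for all $c\in\Cbb^n$. It solves the homogeneous system for $k>b$. Lemma~\ref{L:small}
and \eqref{E:Lagrange}, with $V_0=0=X_0$, yield
\begin{equation}\label{E:Y}
 \lim_{k\to\infty}X_k^{-1}V_k=0\qquad\text{and}\qquad
 Y_k^*\Jc Z_k=\sum_{j=0}^bG_j^*\Psi_jZ_j=I\quad\text{for }k>b.
\end{equation}

\begin{lemma}\label{L:recessive}
 If $\tZ$ is a recessive solution of \Sla{\la}, then $\tX_0$ is invertible and $\tZ_k=Y_k\tX_0$ for all $k>b$.
 In particular, the columns of $\tZ$ belong to $\ltp$.
\end{lemma}

\begin{proof}
 Take a conjoined basis $\hZ$ with $\hZ^*\Jc\tZ=I$. For $k>b$ write $Y=\tZ K+\hZ L$ and $Z=\tZ K'+\hZ L'$ with
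 constant matrices $K,L,K',L'$. Since $\hX_k^{-1}\tX_k\to0$, the first part of \eqref{E:Y} gives
 \begin{equation*}
  L=\lim_{k\to\infty}\hX_k^{-1}V_k=\lim_{k\to\infty}\big(\hX_k^{-1}X_k\big)\big(X_k^{-1}V_k\big)=L'\cdot0=0.
 \end{equation*}
 So $Y=\tZ K$ for $k>b$, and the second part of \eqref{E:Y} becomes $I=K^*\tZ_0^*\Jc Z_0=K^*\tX_0^*$.
\end{proof}

It remains to say which columns $\tz^{[1]},\dots,\tz^{[n]}$ of $\tZ$ enter the boundary conditions. Let the
columns of the $2n\times d$ solution $\Theta$ be a basis of the solutions of \Sla{\la} in $\ltp$, and consider
the constant $n\times d$ matrix
\begin{equation*}
 \Omega:=\tZ^*\Jc\Theta.
\end{equation*}
By \eqref{E:Lagrangian} and Lemma~\ref{L:recessive} its kernel has dimension $n$, so $\rank\Omega=d-n$. We allow
any $d-n$ indices of linearly independent rows of $\Omega$. This includes the choice in
\cite[proof of Lemma~3.3]{Z25}. There $\tX_m=I$ for some $m$, the basis consists of $\tZ$ and of a solution
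$\check Z$ with $\check X_m=0$, and the indices mark $d-n$ independent rows of $\check U_m$. For
$\Theta=(\tZ,\check Z)$ we have precisely $\Omega=(0,\check U_m)$.

\begin{theorem}[Zem\'anek]\label{T:main}
 Assume Hypothesis~\ref{H:main}, let \Sla{\nu} be eventually controllable, and let $\la<\nu$. Let $\tZ$ be a
 recessive solution of \Sla{\la}, and let the rows $i_1,\dots,i_{d-n}$ of $\Omega$ be linearly independent. Then
 \begin{equation}\label{E:main}
  T_F=\Big\{\{z,f\}\in\Tmax\ \Big|\ x_0=0\ \text{ and }\ \lim_{k\to\infty}z_k^*\Jc\tz_k^{[i_j]}=0\
       \text{ for }j=1,\dots,d-n\Big\}.
 \end{equation}
 In the limit point case $d=n$ only the condition $x_0=0$ remains, and in the limit circle case $d=2n$ all $n$
 columns of $\tZ$ occur.
\end{theorem}

\begin{proof}
 If $\{z,f\}\in T_F$, then $x_0=0$ by Lemma~\ref{L:small}. By Lemma~\ref{L:recessive} and \eqref{E:symmetry},
 also $\lim z_k^*\Jc\tZ_k=\lim z_k^*\Jc Y_k\tX_0=0$. So $T_F$ is contained in the right-hand side of
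 \eqref{E:main}.

 Conversely, let $\{z,f\}$ belong to the right-hand side. By Theorem~\ref{T:abstract}(i) there is $w$ with
 $\{w,f-\la z\}\in T_F-\la$. Then $y:=z-w$ is a solution of \Sla{\la} in $\ltp$, say $y=\Theta c$. It satisfies
 the boundary conditions in \eqref{E:main}, since both $z$ and $w$ do. The conditions at infinity say that the
 entries $i_1,\dots,i_{d-n}$ of the constant vector $\tZ^*\Jc y=\Omega c$ vanish. The corresponding rows span
 the row space of $\Omega$, so $\tZ^*\Jc y=0$. By \eqref{E:Lagrangian}, $y=\tZ c'$ for some $c'\in\Cbb^n$. The
 condition at $0$ reads $\tX_0c'=0$, so $c'=0$ by Lemma~\ref{L:recessive}. Hence $z=w$ and $\{z,f\}\in T_F$.
\end{proof}

\begin{remark}\label{R:final}
 \begin{enumerate}
  \item Controllability has not been used so far. Under Hypothesis~\ref{H:main} alone we obtain the description
   of Rellich's type
   \begin{equation*}
    T_F=\Big\{\{z,f\}\in\Tmax\ \Big|\ x_0=0\ \text{ and }\ \lim_{k\to\infty}X_k^{-1}x_k=0\Big\}.
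   \end{equation*}
   One inclusion is Lemma~\ref{L:small}. For the other, take $w$ as in the last proof. Then $x_0=0$ gives
   $z-w=Z\beta$ for some $\beta\in\Cbb^n$, and $\beta=\lim X_k^{-1}x_k=0$ by Lemma~\ref{L:small} applied to $w$.

  \item The only role of controllability is to guarantee that a recessive solution exists. This is a known
   theorem of Do\v sl\'y, see \cite[Theorem~3.1]{D00} and \cite[Theorem~2.66]{DESH19}. It need not be quoted,
   because one can check directly that the solution of \Sla{\la} equal to $Y$ for $k>b$ is recessive. All
   indices below are greater than $b$.

   By \eqref{E:symmetry} and \eqref{E:Y} this solution is a conjoined basis. Put $\Gamma_m:=X_m^{-1}V_m$. For
   $y=Yc$ the proof of Lemma~\ref{L:small} gives
   \begin{equation*}
    \Ec(y-P_my)=\Ec(y,y-P_my)=\ip{Gc}{Z\Gamma_mc}=c^*\Gamma_mc,
   \end{equation*}
   so the matrices $\Gamma_m$ are Hermitian and decrease to zero. If $\Gamma_mc=0$, then $V_kc=0$ for all
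   $k\geq m$, and $c=0$ by controllability. Thus $\Gamma_m>0$ and $V_m$ is invertible. The solution
   $Q:=Z-Y\Gamma_{k+1}^{-1}$ has zero upper half at $k+1$ and satisfies $Y^*\Jc Q=I$, so its lower half there is
   $V_{k+1}^{*-1}$. Now \eqref{E:first} reads $X_k-V_k\Gamma_{k+1}^{-1}=\Bc_kV_{k+1}^{*-1}$, that is,
   \begin{equation*}
    -V_k^{-1}\Bc_kV_{k+1}^{*-1}=\Gamma_{k+1}^{-1}-\Gamma_k^{-1}\geq0.
   \end{equation*}
   Finally, if $\hZ^*\Jc Y=I$, then $\hZ=YK-Z$ for a constant matrix $K$, by \eqref{E:Y} and
   \eqref{E:Lagrangian}. Hence $\hX_k=X_k(\Gamma_kK-I)$ is invertible for large $k$, and
   $\hX_k^{-1}V_k=(\Gamma_kK-I)^{-1}\Gamma_k\to0$.
 \end{enumerate}
\end{remark}

\end{document}
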